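\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\Large\bf Integral Apollonian Super-Packings: A Short Proof by Parity}\\[\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[\baselineskip]
{\bf ABSTRACT}
\end{center}

\noindent
An Apollonian super-packing grows from four mutually tangent circles by two
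operations: exchanging one circle for the other circle tangent to the remaining
three, and inverting in one of the four. Graham, Lagarias, Mallows, Wilks and Yan
proved that, up to scale, exactly eight super-packings are strongly integral, and
that every integral Apollonian packing occurs in each of them. We give a short
proof. One sum-of-squares identity replaces the reduction algorithm, and the
coordinates of the circles modulo $2$ give a complete invariant. The same
invariant locates each integral packing uniquely and shows that the
super-Apollonian group has index $48$ in the integral orthogonal group of the
Descartes form.

\section{Introduction}

Four circles that touch in pairs at six distinct points form a {\em Descartes
configuration}. Inscribing a circle in every gap, again and again, gives an
Apollonian packing. If a configuration may also be inverted in one of its own
circles, a new packing appears inside every circle, and the result is a
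{\em super-packing}. The basic example starts from the lines $y=\pm1$ and the unit
circles centered at $(\pm1,0)$. It is {\em strongly integral}: every curvature is
an integer, and every curvature$\times$center is a Gaussian integer.

Super-packings were introduced by Graham, Lagarias, Mallows, Wilks and Yan
\cite{I,II}. The main theorem of \cite{II} says that there are exactly eight
strongly integral super-packings up to scale, and that each holds a copy of every
integral Apollonian packing. That paper also determines the position of the
copies, and the index of the underlying group in the integer Lorentz group.

We derive all of these statements from two observations. First, the eight
generators of the group change the sum $s$ of the curvatures into eight numbers
$2s\pm d_j$, and the Descartes equation says that $\sum d_j^2=4s^2$. So a
configuration with least $s$ can be read off at once. Second, the generators are
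the identity modulo $2$, and the residues of the four circles modulo $2$ decide
which super-packing a primitive strongly integral configuration generates.

The plan of lowering $s$ until two circles become lines, and then translating the
resulting strip, comes from \cite{II}. Parity is used there too, through the
number of even entries in each column of a matrix, but that number does not
separate all the classes. Keeping the residues circle by circle removes the extra
case and the growth estimate for words in the group. It also lets us do without
three longer arguments used in \cite{II}: the induction showing that circles do not
cross, the theory of root quadruples, and the computation of a stabilizer in the
Lorentz group.

Other descents on Descartes quadruples are given by Chaubey, Fuchs, Hines and
Stange \cite{CFHS} and by Kocik \cite{Ko}. In Lorentz coordinates they are close
to the classical descent on Pythagorean quadruples \cite{CA}. Northshield
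\cite{No} used a parity condition to describe the standard super-packing, and
Corona, Johnson, Mitchell and O'Connell \cite{CJMO} labelled its circles by the
solutions of a Diophantine equation. Stange \cite{St1,St2,St3} identified it with
the Schmidt arrangement of $\mathbb{Q}(i)$, and recovered its integral packings
from the action of $PSL_2(\ZZ[i])$. The proof below needs no Bianchi group,
Hermitian form or binary quadratic form.

\section{Summary of Main Results}

We use the definitions of \cite{I,II}. An oriented circle with signed curvature
$b$ and center $z\in\CC$ has coordinates $(b,bz)$. A line has coordinates $(0,n)$,
where $n$ is the unit normal pointing into its interior. The four circles of an
ordered, oriented Descartes configuration $\sD$ give the rows of a real
$4\times3$ matrix $\bM_\sD$. Prefixing the curvatures of their images under
inversion in the unit circle gives a $4\times 4$ matrix $\bW_\sD$. The sum of the
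four curvatures is never zero. It is positive when the four interiors are
disjoint, and this is the {\em positive} orientation.

Let $\bQ_D=\bI-\frac12\bo\bo^T$ be the matrix of the Descartes form $Q_D$, where
$\bo=(1,1,1,1)^T$. Let $\bQ_W$ be the matrix of $-8x_1x_2+2x_3^2+2x_4^2$. We take
two background facts from the literature, and no result from \cite{II}.

\begin{itemize}
\item[(F1)] A real $4\times4$ matrix $\bW$ belongs to an ordered, oriented
Descartes configuration, which is then unique, if and only if
$\bW^T\bQ_D\bW=\bQ_W$ \cite[Theorem 3.3]{LMW}, \cite[Theorem 3.2]{I}. In
particular $\bW$ is invertible, and the curvatures satisfy
$(\sum b_j)^2=2\sum b_j^2$.
\item[(F2)] The circles of a positively oriented Apollonian packing have disjoint
interiors \cite[Theorem 4.1]{I}. In particular a circle of negative curvature
encloses all the others. It is called the {\em bounding circle}.
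\end{itemize}

The {\em super-Apollonian group} $\sA^S$ is generated by eight integer involutions
that preserve $Q_D$ and act on $\bW_\sD$ from the left. The {\em swap} $\bS_j$
replaces row $j$ by twice the sum of the other rows minus row $j$. It exchanges
the $j$-th circle for the other circle tangent to the remaining three. The
{\em inversion} $\bS_j^\perp=\bS_j^T$ adds twice row $j$ to each other row and then
negates row $j$. It inverts the configuration in its $j$-th circle. Both moves
commute with M\"obius transformations, including those that reverse orientation.

Reordering and reorienting a configuration is the action of the group $H$ of
order $48$ formed by the permutation matrices and their negatives. Conjugation by
$H$ permutes the eight generators, so $\Gamma=H\sA^S$ is a group in which $\sA^S$
is normal. Unless stated otherwise, configurations are unordered and positively
oriented. We write $\sD\sim\sD'$, and say that they are {\em equivalent}, if swaps
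and inversions lead from one to the other. This means that
$\bW_{\sD'}\in\Gamma\bW_\sD$.

The {\em geometric super-packing} of $\sD$ consists of the circles of all
configurations equivalent to $\sD$. Using swaps alone gives the {\em Apollonian
packing} of $\sD$. A countable family of circles is determined by its union, since
any other circle meets that union in a countable set. So it makes no difference
whether we view these objects as families of circles or as point sets.

A configuration is {\em integral} if its curvatures are integers. Their greatest
common divisor $g$ is its {\em divisor}, and it is {\em primitive} if $g=1$. It is
{\em strongly integral} if $\bM_\sD$ is an integer matrix. Since
$\Gamma\subset GL(4,\ZZ)$, these notions pass to packings and super-packings.

In \S3 we reduce every integral configuration to a strip. In \S4,
Theorem~\ref{count} counts the strongly integral super-packings; this is
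\cite[Theorem 5.1]{II}. In \S5, Theorem~\ref{locate} finds every integral packing
inside them and fixes its position; this covers \cite[Theorems 4.1 and 6.3]{II}.
In \S6, Theorem~\ref{index} computes the index of $\sA^S$; this is
\cite[Theorem 7.1]{II}. Theorem numbers refer to the March 2005 arXiv versions of
\cite{I,II}.

\section{Integral Super-Packings}

A {\em strip} is a configuration with curvatures $(0,0,g,g)$. It consists of two
parallel lines and two touching circles of radius $1/g$ between them.

\begin{theorem}\label{reduce}
Let $\sD$ be an integral configuration with divisor $g$.

(1) $\sD$ is equivalent to a strip with curvatures $(0,0,g,g)$.

(2) If the Apollonian packing of $\sD$ has no circle of negative curvature, then
such a strip can be reached by swaps alone.
\end{theorem}

\begin{proof}
For a configuration with curvatures $b_j$, put $s=\sum b_j>0$ and $d_j=4b_j-s$.
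The Descartes equation becomes
\begin{equation}\label{squares}
d_1^2+d_2^2+d_3^2+d_4^2=4s^2 .
\end{equation}
The generators act on $s$ by
\[
\bS_j:\ s\mapsto 3s-4b_j=2s-d_j,\qquad
\bS_j^\perp:\ s\mapsto s+4b_j=2s+d_j .
\]
The new sums are nonzero and $|d_j|\le 2s$, so they are positive. Thus $\sA^S$
preserves orientation.

(1) Choose a configuration equivalent to $\sD$ for which the positive integer $s$
is least. Then $2s\pm d_j\ge s$, so $|d_j|\le s$ for all $j$. By \eqref{squares},
every $d_j$ is $\pm s$, that is, every $b_j$ is $0$ or $s/2$. The curvatures are
therefore $(0,0,s/2,s/2)$, and $s/2=g$.

(2) Minimize $s$ using only swaps. The other four inequalities $2s+d_j\ge s$ say
that $b_j\ge0$, which is the hypothesis. Now conclude as in (1).
\end{proof}

\section{Strongly Integral Super-Packings}

\begin{theorem}\label{count}
Let $g\ge1$.

(1) Exactly $8$ geometric super-packings are strongly integral with divisor $g$.

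(2) The ordered, oriented, strongly integral configurations with divisor $g$ form
exactly $384$ orbits of $\sA^S$.
\end{theorem}

The theorem will follow from a description of the equivalence classes. Define the
{\em parity} of a circle with $(b,bz)\in\ZZ\times\ZZ[i]$ to be the residue of
$(b,bz)$ modulo $2$. It does not depend on the orientation. The {\em parity set}
of a strongly integral configuration is the set of parities of its circles.

\begin{lemma}\label{parity}
Two primitive strongly integral configurations are equivalent if and only if they
have the same parity set. The parity sets that occur are the eight two-element
sets
\[
\{(1,z),\,(0,n)\},\qquad z\in\{0,\,1,\,i,\,1+i\},\quad n\in\{1,\,i\}.
\]
\end{lemma}

\begin{proof}
Every generator of $\sA^S$ is congruent to $\bI$ modulo $2$, so equivalent
configurations have the same parity set. By Theorem~\ref{reduce} it remains to
consider strips with $g=1$.

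Let the unit circles of such a strip have centers $z$ and $z+2u$, where $|u|=1$.
Its rows are
\[
(1,z),\qquad (1,z+2u),\qquad (0,iu),\qquad (0,-iu).
\]
It is strongly integral exactly when $z,u\in\ZZ[i]$, and then we may label the
circles so that $u\in\{1,i\}$. Its parities are $(1,z)$ and $(0,iu)$, which gives
the eight sets. Two such strips have the same parity set exactly when they differ
by a translation in $2\ZZ[i]$.

Swapping a unit circle translates the strip by $\pm2u$. Inverting in a line
translates it by $\pm2iu$. These translations generate $2\ZZ[i]$, so strips with
the same parity set are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The dilation $z\mapsto gz$ changes $(b,bz)$ to $(b/g,bz)$ and commutes with the
moves. So we may assume $g=1$.

(1) By Lemma~\ref{parity} there are eight equivalence classes. The parity set of
a class is the set of parities of all circles in its geometric super-packing.
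Hence the eight classes give eight different geometric super-packings.

(2) An element of $H\cap\sA^S$ is congruent to $\bI$ modulo $2$, so it is $\pm\bI$.
It preserves orientation, so it is $\bI$. Hence
\begin{equation}\label{48}
[\Gamma:\sA^S]=48 .
\end{equation}
Since $\bW_\sD$ is invertible, $\Gamma$ acts freely. Each of its eight orbits
therefore splits into $48$ orbits of $\sA^S$, for a total of $384$.
\end{proof}

\section{Packings Inside the Standard Super-Packing}

Let $\sD_1$ be the strip formed by the lines $y=\pm1$ and the unit circles centered
at $(\pm1,0)$. Its geometric super-packing $\Sigma$ is the {\em standard} one.

\begin{theorem}\label{locate}
(1) All integral geometric super-packings with divisor $g$ are congruent, and each
contains a congruent copy of every integral Apollonian packing with divisor $g$.

(2) Every circle of $\Sigma$ that is not a line is the bounding circle of exactly
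one primitive integral Apollonian packing contained in $\Sigma$.

(3) Every primitive integral Apollonian packing, other than the $(0,0,1,1)$
packing, is congruent to exactly one packing in $\Sigma$ whose bounding circle has
its center in the closed square $[0,1]^2$.
\end{theorem}

We first record two consequences of Lemma~\ref{parity}. Let $R$ be the group of
maps $(x,y)\mapsto(\pm x+2k,\,\pm y+2l)$, with $k,l\in\ZZ$ and independent signs.
Each orbit of $R$ has exactly one point in $[0,1]^2$.

\begin{lemma}\label{rigid}
(1) A primitive configuration made of circles of $\Sigma$ is equivalent to $\sD_1$.

(2) A Euclidean isometry $\phi$ satisfies $\phi\sD_1\sim\sD_1$ if and only if
$\phi\in R$. In particular $R$ preserves $\Sigma$.
\end{lemma}

\begin{proof}
(1) The configuration is strongly integral, and its parity set is contained in
that of $\sD_1$. Both sets have two elements, so they are equal.

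(2) The strips equivalent to $\sD_1$ are its translates by $2\ZZ[i]$, and the
isometries fixing $\sD_1$ are $(x,y)\mapsto(\pm x,\pm y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{locate}]
(1) By Theorem~\ref{reduce}, each of these super-packings is generated by a strip
with curvatures $(0,0,g,g)$, and all such strips are congruent. An integral packing
lies in the super-packing of any configuration that generates it.

(2) The given circle $C$ belongs to a configuration $\sD\sim\sD_1$. After inverting
in $C$ if necessary, we may assume that $C$ has negative curvature in $\sD$. Then
the packing $\sP$ of $\sD$ is primitive, lies in $\Sigma$, and is bounded by $C$.

Let $\sP'$ be another such packing, generated by a configuration $\sD'$ containing
$C$. By Lemma~\ref{rigid}(1), $\sD'\sim\sD$. Choose a M\"obius transformation $\mu$
that takes $\sD$ to $\sD_1$ and $C$ to the line $y=1$. (Send a point of tangency
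on $C$ to $\infty$, then apply a similarity.) Then $\mu\sD'\sim\sD_1$, and the
half-plane $y>1$ is the interior of a circle of $\mu\sP'$.

By (F2), $\mu\sP'$ has no circle of negative curvature. By Theorem~\ref{reduce}(2)
it is generated by a strip, which is equivalent to $\sD_1$ and so is a translate of
$\sD_1$ by $2\ZZ[i]$. By (F2) again, $y>1$ is one of the two half-planes of this
strip, so the translation is horizontal. Swaps produce all such translations.
Hence $\mu\sP'=\mu\sP$, and $\sP'=\sP$.

(3) The packing has a bounding circle by Theorem~\ref{reduce}(2), and a copy in
$\Sigma$ by (1). An element of $R$ moves the center of the bounding circle of this
copy into $[0,1]^2$.

Suppose $\sP$ and $\phi\sP$ are two such copies, where $\phi$ is an isometry, and
let $\sD$ generate $\sP$. By Lemma~\ref{rigid}(1), both $\sD$ and $\phi\sD$ are
equivalent to $\sD_1$. Thus $\phi\sD_1\sim\phi\sD\sim\sD_1$, and $\phi\in R$. The
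two centers lie in $[0,1]^2$ and in one orbit of $R$, so they coincide. The
bounding circles then coincide, and $\phi\sP=\sP$ by (2).
\end{proof}

\paragraph{Remark.}
The statement of \cite[Theorem 6.3]{II} has the half-open square, while its proof
and the summary in that paper have the closed one. The closed square is needed.
By parity, the bounding circle of the $(-1,2,2,3)$ packing must be centered at
$(1,0)$.

\section{The Index of the Super-Apollonian Group}

Let $\Aut(Q_D,\ZZ)$ be the group of integer matrices preserving $Q_D$. Put
\[
\bJ=\frac12\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{bmatrix},
\qquad \bD=-\bQ_D .
\]
Both are symmetric involutions, and $\bJ\bQ_D\bJ=\operatorname{diag}(-1,1,1,1)$.

\begin{theorem}\label{index}
(1) $\Aut(Q_D,\ZZ)=H\sA^S$, and $\sA^S$ is a normal subgroup of index $48$ in it.

(2) The group $G=\bJ\,O(3,1;\ZZ)\,\bJ$ is the union of $\Aut(Q_D,\ZZ)$ and
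$\bD\Aut(Q_D,\ZZ)$, and $\sA^S$ is a normal subgroup of index $96$ in $G$.
\end{theorem}

The group $O(3,1;\ZZ)$ has finite covolume in $O(3,1)$ \cite{BH}. So, as in
\cite{II}, the theorem implies that $\sA^S$ has finite covolume in the group of all
real matrices preserving $Q_D$.

\begin{proof}
Write $s(v)$ for the sum of the entries of a vector $v$.

(1) Let $\bU\in\Aut(Q_D,\ZZ)$. A column $v$ of $\bU$ has $Q_D(v)=\frac12$, that is,
$2\sum v_k^2=1+s(v)^2$. So $s(v)$ is odd and $\sum v_k^2\equiv1\pmod4$, which means
that exactly one entry of $v$ is odd. As $\det\bU=\pm1$, it follows that $\bU$ is a
permutation matrix modulo $2$.

By (F1), $\bU\bW_{\sD_1}$ is the matrix of a configuration. This configuration is
primitive and strongly integral, with the parity set of $\sD_1$.
Lemma~\ref{parity} gives $\bU\bW_{\sD_1}\in\Gamma\bW_{\sD_1}$, so $\bU\in\Gamma$.
The index is given by \eqref{48}.

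(2) This is a comparison of the lattices $\ZZ^4$ and $N=\bJ\ZZ^4$, since $G$ is the
group of matrices preserving both $Q_D$ and $N$. Let
$E=\{v\in\ZZ^4: s(v)\text{ is even}\}$ and $h=\frac12\bo=\bJ e_1$. Then $\bJ E=E$,
so
\[
\ZZ^4=E\cup(E+e_1),\qquad N=E\cup(E+h).
\]
For $v\in\ZZ^4$ we have $Q_D(\bJ v)\equiv s(v)\pmod 2$. So $E$ is the part of $N$ on
which $Q_D$ is even, and $G$ preserves $E$.

The matrices $\bS_j$, $\bD$ and those in $H$ preserve $Q_D$ and $E$. They send $h$
to $h+2e_j$, $h$ and $\pm h$ respectively, so they lie in $G$. Also
$\bS_j^T\bQ_D\bS_j=\bQ_D$ gives $\bD\bS_j\bD=\bS_j^\perp$. Hence $\Gamma\subset G$,
and $\bD$ normalizes $\sA^S$.

Conversely, let $\bU\in G$ and $w=\bU e_1$. Then $2w\in E$. For $v\in E$ the number
$e_1^T\bQ_Dv=v_1-\frac12s(v)$ is an integer, and therefore so is $w^T\bQ_Dv$. Taking
$v=e_j-e_k$ shows that the entries of $w$ differ by integers. Thus $w$ lies in
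$\ZZ^4$ or $\ZZ^4+h$. Since $e_1\notin N$, also $w\notin N$. So $w$ lies in $E+e_1$
or in $E+h-e_1=\bD(E+e_1)$. Accordingly $\bU$ or $\bD\bU$ is an integer matrix, and
belongs to $\Gamma$ by (1). As $\bD$ is not an integer matrix, $[G:\Gamma]=2$.
\end{proof}

\section{Concluding Remarks}

The inequalities $|d_j|\le s$ in \S3 define the right-angled ideal octahedron whose
reflection group is $\sA^S$; see \cite{CFHS}. In that picture, \eqref{squares} says
that the octahedron meets the sphere at infinity only at its six vertices.

We have not needed the fact that the circles of a super-packing never cross
\cite[Theorem 3.1]{II}, but it too follows from parity; compare \cite{St2} for
Schmidt arrangements. The inversive product of two oriented circles is bilinear in
their augmented coordinates. It equals $1$ for a circle with itself, $-1$ for two
circles of a Descartes configuration, and the cosine of the angle for circles that
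cross. Any two circles in the super-packing of $\sD$ have coordinates $a\bW_\sD$ and
$a'\bW_\sD$, where $a$ and $a'$ are rows of matrices in $\sA^S$ and so have odd sums.
Their inversive product is the odd integer $2a\cdot a'-s(a)s(a')$, so it does not lie
strictly between $-1$ and $1$.

\end{document}
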